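\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\title[A short proof of the stability of planar rarefaction waves]
{A short proof of the stability of planar rarefaction waves\\
for the compressible Navier--Stokes--Fourier system in $\mathbb{R}^3$}
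\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q30, 35L65; Secondary 76N10, 35B40.}
\keywords{Navier--Stokes--Fourier system, planar rarefaction wave, decay rates,
one-sided slope bound, duality.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Duan, Huang, Li and Xu on the stability of
weak planar rarefaction waves for the full compressible Navier--Stokes--Fourier
system in $\R^3$, in a somewhat stronger form. For each small $\eta>0$ and each
sufficiently weak wave, the one-dimensional viscous wave approaches the Euler fan
uniformly at the rate $(1+t)^{-1/2+3\eta}$. It is stable under perturbations that
are small in $H^3(\R^3)\cap\dot H^{-1}(\R^3)$, and these decay uniformly at the rate
$(1+t)^{-3/4+10\eta}$. No moment or zero-mass condition is needed. The proof
rests on one weight, built from the squares of the wave strengths, and on an energy
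estimate for the adjoint linearized system.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The system and earlier results}

Consider a viscous, heat-conducting ideal polytropic gas filling $\R^3$. Its density
$\rho$, velocity $u$ and temperature $\theta$ solve the Navier--Stokes--Fourier system
\begin{equation}\label{NSF}
\left\{
\begin{aligned}
&\rho_t+\Div(\rho u)=0,\\
&(\rho u)_t+\Div(\rho u\otimes u)+\nabla p=\Div\tau,\\
&E_t+\Div\bigl((E+p)u\bigr)=\Div(\tau u+\kappa\nabla\theta),
\end{aligned}
\right.
\end{equation}
with $p=R_g\rho\theta$, $E=\rho(c_v\theta+|u|^2/2)$ and $\tau=\tau(\nabla u)$, where
$\tau(v)=\mu(v+v^\top)+\lambda_v(\operatorname{tr}v)I$. The constants satisfy
$\gamma>1$, $R_g,\mu,\kappa>0$ and $2\mu+3\lambda_v\ge0$, and we put
$c_v=R_g/(\gamma-1)$, $c_p=\gamma c_v$, $\nu=2\mu+\lambda_v$. A state is denoted by
$U=(\rho,u,\theta)$, or by $\mathbf U=(\rho,\rho u,E)$ in conserved variables.

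On the line, the stability of rarefaction waves goes back to Il'in and Oleinik
\cite{IO} for scalar equations, to Matsumura and Nishihara \cite{MN} for the
isentropic gas, and to Liu and Xin \cite{LX} for the full system. Szepessy and Zumbrun
\cite{SZ} obtained pointwise rates for strictly parabolic systems, where the fan emits
error waves of logarithmically growing mass. With physical viscosity, decay rates were
found by He, Huang, Liu and Xu \cite{HHLX} in the isentropic case; see Chen \cite{Chen}
for composite waves.

In several dimensions, Xin \cite{Xin} treated scalar equations. Li and Wang \cite{LW}
and Li, Wang and Wang \cite{LWW} treated the Navier--Stokes equations with periodic
transverse variables. Results for \eqref{NSF} on the whole space are very recent.
Planar shocks are studied in \cite{HX} and planar contact waves in \cite{HLWX,LL}.
For planar rarefaction waves, Duan, Huang, Li and Xu \cite{DHLX} proved stability
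with algebraic rates, and theirs is the only proof known to us.

The purpose of this paper is to prove their theorem by a much shorter argument. We use
several ideas of \cite{DHLX}, listed in Section~\ref{ss:ideas}, but none of its
estimates.

\subsection{The planar wave and the main theorem}

The setting is that of \cite{DHLX}. Fix $U_-=(\rho_-,0,\theta_-)$ with
$\rho_-,\theta_->0$. Let $W_-=c_-=(\gamma R_g\theta_-)^{1/2}$ and $W_+=W_-+\delta$,
where $\delta>0$ is the wave strength. The $3$-rarefaction curve through $U_-$,
parametrized by the characteristic speed $W$, is
\[
V(W)=\Bigl(\rho_-\Bigl(\frac{\bar c}{c_-}\Bigr)^{\frac2{\gamma-1}},\
\frac{2(W-W_-)}{\gamma+1}\,e_1,\ \theta_-\Bigl(\frac{\bar c}{c_-}\Bigr)^2\Bigr),
\qquad \bar c=c_-+\frac{\gamma-1}{\gamma+1}(W-W_-),
\]
with $e_1=(1,0,0)$. Let $W^R(\xi)$ be the point of $[W_-,W_+]$ nearest to $\xi$. The
Euler fan is $U^R=V(W^R(x_1/t))$. Given a smoothing parameter $e>0$, let $W^E$ solve
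$W^E_t+W^EW^E_{x_1}=0$ for $t\ge-1$ with
\[
W^E(-1,x_1)=W_0(x_1):=\frac{W_++W_-}2+\frac{2\delta}\pi\int_0^{ex_1}\frac{\dd z}{(1+z^2)^2},
\]
and put $\overline U_E=V(W^E)$. The viscous wave $U_b(t,x_1)$ is the planar solution of
\eqref{NSF} with $U_b(0)=\overline U_E(0)$.

\begin{theorem}\label{thm:main}
Fix the physical constants, the state $U_-$, and $0<\eta\le1/200$. There are
$\varepsilon_*,C>0$ depending only on these, and $\delta_*>0$ depending also on $e$,
such that the following holds for $0<\delta\le\delta_*$.
\begin{enumerate}
\item The wave $U_b$ exists globally, is smooth and unique, takes values in a compact
set of positive states, and satisfies
\begin{equation}\label{main1}
\begin{aligned}
\|U_b(t)-\overline U_E(t)\|_{L^\infty}&\le C(1+t)^{-\frac12+3\eta}\quad(t\ge0),\\
\|U_b(t)-U^R(t)\|_{L^\infty}&\le C(1+t)^{-\frac12+3\eta}\quad(t\ge1).
\end{aligned}
\end{equation}
\item If $\varepsilon:=\|f_0\|_{H^3(\R^3)}+\|f_0\|_{\dot H^{-1}(\R^3)}\le\varepsilon_*$,
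then \eqref{NSF} with datum $\mathbf U(0)=\overline{\mathbf U}_E(0)+f_0$ has a unique
global strong solution $U$ with positive density and temperature. The perturbation
$Z=U-U_b$ satisfies $Z\in C([0,\infty);H^3)$ and
$\nabla(Z_u,Z_\theta)\in L^2_{\rm loc}([0,\infty);H^3)$, and for $t\ge0$
\begin{equation}\label{main2}
\|Z(t)\|_{L^\infty}\le C\varepsilon(1+t)^{-\frac34+10\eta},\qquad
\|\nabla Z(t)\|_{H^2}\le C\varepsilon(1+t)^{-\frac12+8\eta}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1.1]{DHLX}. The data there have zero integral and are
small in the norm $\sum_{|\alpha|\le3}\|\langle x\rangle^{m_0}\partial^\alpha f_0\|_{L^2}$
with $m_0>5/2$. That norm dominates $\varepsilon$, because
$\|f_0\|_{\dot H^{-1}}\le C\|f_0\|_{L^{6/5}}\le C\|\langle x\rangle^2f_0\|_{L^2}$.
For $\eta=1/200$ the decay exponent in \eqref{main1} is $0.485>12/25$, and those in
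\eqref{main2} are $0.7$ and $0.46$, both larger than $11/25$. The bounds of
\cite{DHLX} for $U-\overline U_E$ and $U-U^R$ follow by adding \eqref{main1} and
\eqref{main2}. Here the zero-integral condition is dropped, and $\varepsilon_*$ and $C$
do not depend on $\delta$.
\end{remark}

\subsection{Sources of difficulty}

This subsection is motivation only. The residual of an approximate planar profile is
not square integrable on $\R^3$, so one perturbs around $U_b$ itself. Besides the fan,
$U_b$ carries a backward acoustic wave and an entropy wave. Their slopes are expected
to be of order $t^{-1}\log t$, and Gronwall's inequality then loses more than any power
of $t$.

\subsubsection{The acoustic slopes}
The acoustic slopes obey an upper bound close to $1/t$, but no comparable lower bound is
available. An upper bound is of no use in an $L^2$ estimate. As observed in
\cite{DHLX}, it is what an $\dot H^{-1}$ estimate needs. Both the slope bound and the
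$\dot H^{-1}$ estimate contain products of waves from different families, which are too
large to be estimated by their size alone.

\subsubsection{The entropy slope}
The entropy slope has no sign. It couples two modes that both move with the fluid, so
a difference of speeds cannot be exploited. This coupling is triangular, however: in
the dual variables it feeds the vorticity and nothing else.

\subsection{Ideas and outline of the proof}\label{ss:ideas}

\subsubsection{One family of potentials for all transversal interactions}
Let $w_-,w_0,w_+$ be the components of $\partial_1U_b$ in the three characteristic
families, and let $\Psi_j=\int_{-\infty}^{x_1}w_j^2$. Along a characteristic of another
family, $\Psi_j$ is monotone with rate $w_j^2$, up to small errors. With $K$ large and
$T=K^{20}+t$, the weight $\cW=\exp(KT(\Psi_+-\Psi_-))$ is bounded and produces a
damping $KTw_\pm^2$ on all modes except the acoustic mode of the same family. Since
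\[
|w_\pm|\le KTw_\pm^2+\frac1{KT},
\]
a transversal interaction with an acoustic wave costs only a factor $T^{C/K}$. We use
this device three times: for the one-sided slope bounds (with the $\Psi_j$ as barriers),
for the $L^1$ bound on the planar error, and for the three-dimensional estimate. The
first two, together with an estimate for the entropy, give the decay of $U_b$.

\subsubsection{The adjoint system and a short critical time window}
We bound the perturbation in $\dot H^{-1}$ by bounding solutions of the adjoint system
in $\dot H^1$. The energy is a sum of squares, so its coercivity is evident. At
transverse frequency $k$, the entropy coupling is integrable in time outside the window
$k^{-2}L^{-4}\le T\le k^{-2}L^2$, where $L\approx\log(1/k)$. The window has length
$6\log L$ in the variable $\log T$. On it we give the vorticity a small \emph{constant}
weight, and the loss is $\exp(CL^{4/5}\log L)$, less than any power of $T$.

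\subsubsection{The nonlinear problem}
The resulting growth $T^{1/2+2\eta}$ in $\dot H^{-1}$ is slow enough to close the
nonlinear argument by Duhamel's formula and a standard derivative estimate. The same
derivative estimate closes the planar argument.

\subsubsection{Relation to earlier work}
From \cite{DHLX} we take the choice of $U_b$ as background, the pairing of
$\dot H^{-1}$ with one-sided slope bounds, the variables $a,b,v$ of
Section~\ref{sec:adjoint}, and the idea of giving the vorticity a small weight. We also
take from it the first-order correction that diagonalizes the viscosity, the passage
through an $L^1$ bound, and the exterior interpolation in Lemma~\ref{lem:basic}. A
related $\dot H^{-1}$ energy is used for shocks in \cite{HX}. The wave decomposition is
that of John \cite{John}. Pairing a one-sided bound with an adjoint equation is due to
Oleinik \cite{Oleinik}; see also Tadmor \cite{Tadmor}. The weight $\cW$ belongs to the
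tradition of the interaction potentials of Glimm \cite{Glimm} and Bony \cite{Bony} and
the weights of Goodman \cite{Goodman} and Alinhac \cite{Alinhac}. Lemma~\ref{lem:energy}
combines the energy method of \cite{MNd,Kawashima} with Schonbek's Fourier splitting
\cite{Schonbek}, and negative Sobolev norms are used for decay as in \cite{GW}.

What we believe to be new is the choice of $\cW$ with its threefold use, and the window
argument. With them we never need to know where the secondary waves are located. This
removes the following parts of \cite{DHLX}: the central and exterior estimates for the
acoustic and entropy waves, the heat kernel bounds, the construction of a backward
phase, the reduction of the forward wave to a scalar equation, the weighted elliptic
theory, and the transverse Fourier splitting.

Sections~\ref{sec:prelim} and~\ref{sec:planar} treat the planar wave.
Section~\ref{sec:adjoint} contains the adjoint estimate, and Section~\ref{sec:global}
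completes the proof.

\subsection{Notation and local theory}

We use one large parameter $K$ and set
\[
T=T(t)=K^{20}+t,\qquad \omega=T^{-\frac12+3\eta}.
\]
Since $\eta\le1/200$ and $K^2\le T^{1/10}$,
\begin{equation}\label{powers}
T^{-1}\le\omega^2,\qquad
\max\bigl\{\omega^3,\ T\omega^5,\ T^{1/2}\omega^{7/2},\ K^2T^2\omega^8\bigr\}\le K^{-2}T^{-1}.
\end{equation}
Positive constants $C$ and $c_0$ depend only on the physical constants, $U_-$ and
$\eta$. Constants $C_K$ may also depend on $K$. We first fix $K$ large, and then take
$\delta_*\le\min\{K^{-2},e^3\}$ small in terms of $K$ and $e$. We write $\|\cdot\|_p$
for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, and $x=x_1$ for planar functions. The sound
speed and the relative entropy are
\[
c=\sqrt{\gamma R_g\theta},\qquad
\sigma=c_v\log(\theta/\theta_-)-R_g\log(\rho/\rho_-).
\]

We use the classical local theory \cite{MNd,Kawashima} in the following form. Let
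$\bar U$ be the profile of Section~\ref{ss:profile} if $n=1$, or a smooth planar solution
with bounded derivatives on finite time intervals if $n=3$. Suppose that $m\ge3$, that
$U(0)-\bar U(0)\in H^m(\R^n)$, and that $U(0)$ lies in a compact set of positive states.
Then there is a unique local solution with $U-\bar U\in C_tH^m$ whose velocity and
temperature components lie in $L^2_tH^{m+1}$. It continues as long as
$\|U-\bar U\|_{H^3}$ stays bounded and $U$ stays in a compact set of positive states.
The references take $\bar U$ constant. A smooth background only adds lower-order terms,
and for $n=1$ a source in $H^\infty$, to the same iteration.

\section{The planar profile and derivative estimates}\label{sec:prelim}

\subsection{An explicit profile}\label{ss:profile}

Let $\phi\ge0$ be smooth and even, with support in $[-1,1]$ and integral one. From now on
\[
W(t,x)=\int\phi(z)\,W^R\Bigl(\frac{x-\sqrt T z}{T}\Bigr)\dd z,\qquad V=V(W).
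\]

\begin{lemma}\label{lem:profile}
We have $0\le W_x\le1/T$, $\|W_x\|_1=\delta$ and $|W-W^R(x/T)|\le T^{-1/2}$. Moreover
\[
\|W_t+WW_x\|_1\le\frac CT,\qquad
\|\partial_x^j(W,V)\|_p\le CT^{-\frac{j+1}2+\frac1{2p}}\quad(2\le j\le9,\ 1\le p\le\infty).
\]
\end{lemma}

\begin{proof}
The first three claims are immediate. The second derivative of $W^R(x/T)$ consists of
two point masses of size $1/T$. This gives the bounds on $\partial_x^jW$, and the chain
rule gives those on $\partial_x^jV$. At distance more than $\sqrt T$ from the two points
$W_\pm T$, the function $W$ is constant or equals $x/T$, so $W_t+WW_x=0$. Near these points
\[
W_t+WW_x=\frac1T\int\phi(z)\,(W^R)'\Bigl(\frac{x-\sqrt Tz}T\Bigr)
\Bigl(W-\frac xT+\frac z{2\sqrt T}\Bigr)\dd z=O(T^{-3/2}).\qedhere
\]
\end{proof}

\subsection{A derivative energy estimate}

The next lemma is used in dimension $n=1$ and in dimension $n=3$. Let
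$\bar U=(\bar\rho,\bar ue_1,\bar\theta)(t,x_1)$ take values near $U_-$. Put
$\bar D=\partial_t+\bar u\partial_1$ and
$\mathcal L=\mu\Delta+(\mu+\lambda_v)\nabla\Div$, and consider the linear system
\begin{equation}\label{linear}
\left\{
\begin{aligned}
&\bar DY_\rho+\mathsf b\cdot\nabla Y_\rho+\bar\rho\Div Y_u=F_\rho,\\
&\bar DY_u+R_g\bar\theta\bar\rho^{-1}\nabla Y_\rho+R_g\nabla Y_\theta-\bar\rho^{-1}\mathcal LY_u=F_u,\\
&\bar DY_\theta+(\gamma-1)\bar\theta\Div Y_u-\kappa(c_v\bar\rho)^{-1}\Delta Y_\theta=F_\theta.
\end{aligned}
\right.
\end{equation}
Let $Y\in C([0,t_*];H^1(\R^n))$ be a solution, or a finite family of solutions, with
$Y'=(Y_u,Y_\theta)\in L^2(0,t_*;H^2)$. Set $\cD=\|\nabla Y\|^2+\|\nabla^2Y'\|^2$, and
let $\Pi_r$ be the Fourier projection onto $\{|\xi|\le r\}$.

\begin{lemma}\label{lem:energy}
Given $C_1$, there is $\Lambda\ge1$ such that the following holds for large $K$. Let
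$\beta=\beta_0T^{-m}$ with $\beta_0>0$ and $0\le m\le5$. Suppose that on $[0,t_*]$
\begin{gather*}
|\partial_t\bar U|+|\partial_1\bar U|\le C_1\omega^2,\qquad
\|\mathsf b\|_{W^{1,\infty}}\le\omega,\qquad \|Y\|_{H^1}\le\beta,\\
\|F\|+\|\nabla F_\rho\|\le C_1\omega^2\beta+K^{-1}\omega\cD^{1/2},\qquad
\|\Pi_{\Lambda\omega}Y\|\le\beta/\Lambda,
\end{gather*}
and that $\|Y(0)\|_{H^1}\le\beta(0)/\Lambda$. Then $\|Y\|_{H^1}\le\beta/2$ on $[0,t_*]$.
\end{lemma}

\begin{proof}
In this proof $C$ may depend on $C_1$. Write $\mathcal N=\|F\|+\|\nabla F_\rho\|$. The matrix
$S=\operatorname{diag}(R_g\bar\theta/\bar\rho,\ \bar\rho I,\ c_v\bar\rho/\bar\theta)$
symmetrizes the first-order part of \eqref{linear}. Test the system with $SY$. Then
differentiate it and test with $S\partial_jY$, moving the derivative off $F_u$ and
$F_\theta$; Friedrichs' commutator lemma justifies this for the transport term.
Finally, differentiate $\int Y_u\cdot\nabla Y_\rho$ using the first two equations. We get
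\begin{align*}
\ddt\int SY\cdot Y+c_0\|\nabla Y'\|^2&\le C\bigl(\omega^2\|Y\|+\omega\cD^{1/2}+\mathcal N\bigr)\|Y\|,\\
\ddt\sum_j\int S\partial_jY\cdot\partial_jY+c_0\|\nabla^2Y'\|^2&\le C\omega\cD+C\mathcal N\cD^{1/2},\\
\ddt\int Y_u\cdot\nabla Y_\rho+c_0\|\nabla Y_\rho\|^2&\le C\|\nabla Y'\|_{H^1}^2+C\mathcal N^2.
\end{align*}
Add the first two lines and a small multiple of the third. This gives a functional
$\mathcal E\approx\|Y\|_{H^1}^2$ with
\[
\mathcal E'+c_0\cD\le C\omega^2\|Y\|^2+C\omega^{-2}\mathcal N^2\le C\omega^2\beta^2+CK^{-2}\cD.
\]
For large $K$ the last term is absorbed and $\Lambda\omega\le1$. Plancherel's theorem gives
$\Lambda^2\omega^2\|Y\|_{H^1}^2\le\omega^2\beta^2+2\cD$. As
$(\beta^2)'\ge-10\omega^2\beta^2$, we conclude that
\[
(\mathcal E/\beta^2)'+(c_0\Lambda^2-10)\,\omega^2\,\mathcal E/\beta^2\le C\omega^2.
\]
For large $\Lambda$ this implies $\mathcal E\le C\Lambda^{-2}\beta^2$, and hence the claim.
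\end{proof}

\subsection{The bootstrap hypothesis and exterior decay}

Until the end of Section~\ref{sec:planar} we write $U=(\rho,u,\theta)$ for $U_b$, with
$u$ scalar, and $G=U-V$. By the method of characteristics,
$|\partial_x^j(W^E(0,x)-W_\pm)|\le C_{j,e}\delta\langle x\rangle^{-3}$ for $\pm x\ge0$.
Thus $G(0)\in H^\infty$ and
\begin{equation}\label{data}
\|\langle x\rangle G(0)\|_{H^9}+\|\langle x\rangle U_x(0)\|_{H^8}\le C_{K,e}\,\delta.
\end{equation}
By the choice of $\delta_*$, every initial quantity below is therefore as small as we
wish in terms of $K$.

\begin{proposition}\label{prop:planar}
For large $K$ and $\delta\le\delta_*$, the planar solution is global and smooth, and for
all $t\ge0$
\begin{equation}\label{H}
\|G\|\le\omega^{1/2},\qquad \|\partial_x^8U\|_{H^1}\le\omega^{17/2}.
\end{equation}
\end{proposition}

We assume \eqref{H} on an interval $[0,t_*]$ and improve it in Section~\ref{ss:close}.
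Lemmas~\ref{lem:basic} and \ref{lem:weight}--\ref{lem:entropy} are stated on this
interval. Once the proposition is proved, they hold for all time.

\begin{lemma}\label{lem:basic}
We have $\|G\|_\infty\le C\omega$ and $G\in L^\infty(0,t_*;L^1)$, and
\begin{gather}
\|\partial_x^jU\|_\infty\le C\omega^{j+1}\quad(1\le j\le7),\qquad
\|\partial_x^jU\|\le C\omega^{j+1/2}\quad(2\le j\le8),\label{deriv}\\
\|U_x\|^2\le\frac C{K^2T},\qquad \|U_x\|_3^3\le\frac C{K^2T^2},\qquad
\|U_x\|_1\le C,\qquad \|U_{xxx}\|_1\le\frac CT.\label{small}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{H}, Lemma~\ref{lem:profile} and interpolation,
$\|\partial_x^jG\|\le C\omega^{j+1/2}$ for $0\le j\le8$ and
$\|\partial_x^jG\|_\infty\le C\omega^{j+1}$ for $0\le j\le7$. Adding the bounds for $V$
and using \eqref{powers} and $\delta\le K^{-2}$, we get \eqref{deriv} and the first two
bounds in \eqref{small}.

For the $L^1$ bounds we need decay in the far field. Let $U_+=V(W_+)$ and
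$\Phi_0(s)=s-1-\log s$. The relative entropy
\[
H=\tfrac12\rho(u-u_+)^2+c_v\rho\theta_+\Phi_0(\theta/\theta_+)+R_g\rho\theta_+\Phi_0(\rho_+/\rho)
\approx|U-U_+|^2
\]
satisfies
\[
H_t+\bigl(uH+(p-p_+)(u-u_+)\bigr)_x+\frac{\theta_+}\theta\Bigl(\nu u_x^2+\frac\kappa\theta\theta_x^2\Bigr)
=\Bigl(\nu(u-u_+)u_x+\kappa\frac{\theta-\theta_+}\theta\theta_x\Bigr)_x.
\]
Fix $C_0$ so large that the flux on the left is at most $C_0H$ in absolute value and
$V=U_\pm$ for $\pm x\ge C_0T$. Multiply by $\varphi^2$, where
$\varphi=\min\{(x-C_0T)_+,R\}$. The time derivative of $\varphi$ absorbs that flux, and
the dissipation absorbs the viscous flux. Hence
$\ddt\int\varphi^2H\le C\int\varphi_x^2H\le C\|G\|^2\le C$. The left side of the line is
treated in the same way. With \eqref{data} we obtain, for $R\ge2C_0T$,
\[
\|G\|_{L^2(|x|\ge R)}\le CT^{1/2}/R\le C\omega^{1/2}\,T/R.
\]
Interpolating on half-lines with $\|\partial_x^8G\|\le C\omega^{17/2}$ gives
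$\|\partial_x^jG\|_{L^2(|x|\ge R)}\le C\omega^{j+1/2}(T/R)^{5/8}$ for $j\le3$. Now apply
the Cauchy--Schwarz inequality on $\{|x|\le2C_0T\}$ and on dyadic annuli. Since
$5/8>1/2$, the sum converges, and
\[
\|\partial_x^jG\|_1\le CT^{1/2}\omega^{j+1/2}\qquad(0\le j\le3).
\]
The remaining claims follow from \eqref{powers} and Lemma~\ref{lem:profile}.
\end{proof}

\section{Characteristic estimates and decay of the planar wave}\label{sec:planar}

\subsection{Wave strengths and the interaction weight}

Give $\partial_x^jU$, $j\ge1$, the weight $j+1$. We write $\cO_m$ for a finite sum of
products of such derivatives, with coefficients smooth in $U$, in which each product has
total weight at least $m$ and involves no derivative of order above $m-1$. Then
$\partial_x\cO_m\subset\cO_{m+1}$. Lemma~\ref{lem:basic} and \eqref{powers} give, for
$2\le m\le6$,
\begin{equation}\label{Om}
\|\cO_m\|_\infty\le C\omega^m,\qquad \|\cO_m\|\le C\omega^{m-1},\qquad
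\|\cO_4\|_1\le\frac CT,\qquad \|U_x\cO_4\|_1\le\frac C{K^2T^2}.
\end{equation}
For the third bound, a term of $\cO_4$ is either a multiple of $U_{xxx}$ or has two
factors of $L^2$ norm at most $CT^{-1/2}$. For the fourth, a term is either quadratic in
$U_x$ or has $L^2$ norm at most $C\omega^{7/2}$.

The planar system reads $U_t+AU_x=BU_{xx}+\cO_4$, with
$B=\operatorname{diag}(0,\nu/\rho,\kappa/(c_v\rho))$. The eigenvalues of $A$ are
$\lambda_\pm=u\pm c$ and $\lambda_0=u$. Choose dual bases $l_i,r_i$ of left and right
eigenvectors so that the wave strengths $w_i=l_iU_x$ are
\begin{equation}\label{w}
w_\pm=\frac{\gamma+1}4\Bigl(u_x\pm\frac{p_x}{\rho c}\Bigr),\qquad w_0=\sigma_x.
\end{equation}
Then $r_\pm\cdot\nabla\lambda_\pm=1$. The matrix $B_{ij}=l_iBr_j$ has the positive
diagonal entries
\[
B_{\pm\pm}=\frac{\nu+(\gamma-1)\kappa/c_p}{2\rho},\qquad B_{00}=\frac\kappa{c_p\rho}.
\]
Put $D_i=\partial_t+\lambda_i\partial_x$ and $P_i=D_i-B_{ii}\partial_x^2$. We have
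\begin{equation}\label{char}
l_iD_iU=\sum_jB_{ij}\partial_xw_j+\cO_4,\qquad
D_iU=\sum_j(\lambda_i-\lambda_j)w_jr_j+\cO_3,
\end{equation}
and
\[
D_iw_i=(D_il_i)U_x-l_iA_xU_x+l_i\partial_x(BU_{xx}+\cO_4)
=\sum_{j,k}\Gamma_{ijk}w_jw_k+\sum_jB_{ij}\partial_x^2w_j+\cO_5 .
\]
In particular $D_iw_i\in\cO_4$. By \eqref{char}, $(D_il_i)U_x$ has no $w_i^2$ term, so
$\Gamma_{iii}=-l_i(r_i\cdot\nabla A)r_i=-r_i\cdot\nabla\lambda_i$. This equals $-1$ for
$i=\pm$.

The off-diagonal viscous terms are removed by the correctors
\[
\chi_i=\sum_{j\ne i}\frac{B_{ij}}{\lambda_j-\lambda_i}\,w_j\in\cO_2 .
\]
Indeed $D_iw_j=(\lambda_i-\lambda_j)\partial_xw_j+\cO_4$, and therefore
\begin{equation}\label{corr}
P_i\chi_i=-\sum_{j\ne i}B_{ij}\partial_xw_j+\cO_4,\qquad
P_i(w_i+\partial_x\chi_i)=\sum_{j,k}\Gamma_{ijk}w_jw_k+\cO_5 .
\end{equation}

\begin{lemma}\label{lem:weight}
The potentials $\Psi_j=\int_{-\infty}^xw_j^2$ satisfy
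\begin{equation}\label{Psi}
0\le\Psi_j\le\frac C{K^2T},\qquad |D_j\Psi_j|+|\partial_x^2\Psi_j|\le\frac C{K^2T^2}.
\end{equation}
The weight $\cW=\exp\bigl(KT(\Psi_+-\Psi_-)\bigr)$ satisfies $1/2\le\cW\le2$ and
$|\cW_x|^2+|\cW_{xx}|\le C/(KT)$. For every function $\lambda(t,x)$,
\begin{equation}\label{ghost}
(\partial_t+\lambda\partial_x)\log\cW
=-KT\bigl[(\lambda_+-\lambda)w_+^2+(\lambda-\lambda_-)w_-^2\bigr]+O\Bigl(\frac1{KT}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $D_j\Psi_j=\int_{-\infty}^x(2w_jD_jw_j+w_j^2\partial_x\lambda_j)$, and the
integrand is of the form $U_x\cO_4$. Also $|\partial_x\Psi_j|\le C\omega^4$ and
$|\partial_x^2\Psi_j|\le C\omega^5$. So \eqref{Psi} follows from \eqref{small},
\eqref{Om} and \eqref{powers}. The claims on $\cW$ follow from these bounds and the
identity $(\partial_t+\lambda\partial_x)\Psi_j=D_j\Psi_j+(\lambda-\lambda_j)w_j^2$.
\end{proof}

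\subsection{One-sided bounds for the acoustic slopes}

\begin{lemma}\label{lem:oleinik}
For large $K$ we have $w_\pm\le(1+\eta)/T$.
\end{lemma}

\begin{proof}
Let $i=\pm$ and $\Phi=w_i+\partial_x\chi_i\mp K\sum_{j\ne i}\Psi_j$. Then
$|\Phi-w_i|\le C/(KT)$. The sign is chosen so that
$\mp D_i\Psi_j=-|\lambda_i-\lambda_j|w_j^2\mp D_j\Psi_j$. Hence \eqref{corr} and
\eqref{Psi} give
\[
P_i\Phi\le-w_i^2+\sum_{j\ne i}\bigl(C|w_i||w_j|+Cw_j^2-c_0Kw_j^2\bigr)+\frac C{KT^2}
\le-\Bigl(1-\frac CK\Bigr)w_i^2+\frac C{KT^2}.
\]
Let $\alpha=1+\eta/2$. We have $\Phi<\alpha/T$ at $t=0$, and also for large $|x|$
uniformly on $[0,t_*]$. At a first point where $\Phi=\alpha/T$ we would have
$P_i\Phi\ge-\alpha/T^2$, and so
\[
-\alpha\le-(1-C/K)(\alpha-C/K)^2+C/K.
\]
This is false for large $K$, because $\alpha>1$. Thus $w_i\le(\alpha+C/K)/T$.
\end{proof}

\subsection{The \texorpdfstring{$L^1$}{L1} estimate}

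Let $c_*(p)=c_-(p/p_-)^{(\gamma-1)/(2\gamma)}$, where $p_-=R_g\rho_-\theta_-$. This is
the sound speed on the isentrope $\sigma=0$. Near $U_-$ we use the coordinates
\[
s_\pm=\frac{\gamma+1}4\Bigl(u\pm\frac2{\gamma-1}\bigl(c_*(p)-c_-\bigr)\Bigr),\qquad s_0=\sigma.
\]
With $\gamma_1=(3-\gamma)/(\gamma+1)$, they satisfy
\begin{equation}\label{riemann}
\nabla s_0=l_0,\qquad \nabla s_\pm=l_\pm+O(\sigma)\nabla p,\qquad
\lambda_\pm=\pm c_-+s_\pm+\gamma_1s_\mp+O(\sigma),
\end{equation}
where $O(\sigma)$ is $\sigma$ times a smooth function of $U$. At the state $V(W)$ we have
$s_-=s_0=0$ and $s_+=W-c_-$. Therefore
\[
g=(g_-,g_0,g_+)=(s_-,\ \sigma,\ s_++c_--W)\qquad\text{satisfies}\qquad|g|\approx|G|.
\]

\begin{lemma}\label{lem:L1}
For large $K$ we have $\|G\|_1\le CT^\eta$.
\end{lemma}

\begin{proof}
\emph{Step 1: The diagonal equations.}
Let $\cR$ denote any function with $\|\cR\|_1\le C/T$. By Lemma~\ref{lem:profile} and
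\eqref{Om}, this includes $\cO_4$, $G\,\cO_3$, $W_xU_x$, $W_{xx}$ and $W_t+WW_x$. Let
\[
I=|g_-||w_+|+|g_0|\bigl(|w_+|+|w_-|\bigr).
\]
Up to terms in $\cO_3$, the derivatives $u_x$, $p_x$ and $p_t$ are combinations of
$w_+$ and $w_-$. So \eqref{char} and \eqref{riemann} give
\[
D_is_i=\sum_jB_{ij}\partial_xw_j+O(I)+\cR,\qquad \partial_xw_i=\partial_x^2g_i+\cR.
\]
Define the speeds
\[
\tilde\lambda_-=-c_-+\tfrac12g_-+\gamma_1s_+,\qquad \tilde\lambda_0=u,\qquad
\tilde\lambda_+=W+\tfrac12g_+,
\]
so that $\tilde\lambda_i=\lambda_i+O(|G|)$. By \eqref{riemann},
\begin{align*}
D_-s_-&=\partial_tg_-+\partial_x(\tilde\lambda_-g_-)-\gamma_1g_-\partial_xs_++O(I),\\
D_0s_0&=\partial_tg_0+\partial_x(\tilde\lambda_0g_0)-g_0u_x,\\
D_+s_+&=\partial_tg_++\partial_x(\tilde\lambda_+g_+)+\gamma_1g_-\partial_xs_++W_t+WW_x+O(I).
\end{align*}
The terms $g_-\partial_xs_+$ and $g_0u_x$ are $O(I)$ as well. Moreover
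$\partial_t\chi_i+\partial_x(\tilde\lambda_i\chi_i)=D_i\chi_i+\cR$. Adding the first
identity of \eqref{corr}, we find that $\tilde g_i=g_i+\chi_i$ satisfies
\begin{equation}\label{gtilde}
\partial_t\tilde g_i+\partial_x(\tilde\lambda_i\tilde g_i)-B_{ii}\partial_x^2\tilde g_i=O(I)+\cR,
\qquad I\le\sum_{j=\pm}\sum_{k\ne j}|\tilde g_k||w_j|+\cR.
\end{equation}

\emph{Step 2: The weighted estimate.}
Let $M=\sum_i\int\cW|\tilde g_i|\dd x$. By Kato's inequality,
$\partial_t|\tilde g_i|+\partial_x(\tilde\lambda_i|\tilde g_i|)-B_{ii}\partial_x^2|\tilde g_i|$
is at most $CI+|\cR|$. Multiply by $\cW$ and integrate. By Lemma~\ref{lem:weight} and
\eqref{powers},
\[
|\partial_x^2(B_{ii}\cW)|+|(\tilde\lambda_i-\lambda_i)\cW_x|\le\frac C{KT}.
\]
Using \eqref{ghost} with $\lambda=\lambda_i$, we obtain
\[
M'\le\frac C{KT}M+\frac CT+\sum_{j=\pm}\sum_{k\ne j}\int\bigl(C|w_j|-c_0KTw_j^2\bigr)|\tilde g_k|\dd x
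\le\frac C{KT}M+\frac CT.
\]
If $C/K\le\eta$, this gives $M\le CT^\eta$. Finally $\|G\|_1\le CM+C\|U_x\|_1$.
\end{proof}

\subsection{The entropy gradient}

For the entropy we need bounds with a single logarithmic loss.

\begin{lemma}\label{lem:entropy}
We have $\|\sigma_x\|\le CT^{-3/4}\log T$ and $\|\sigma_x\|_\infty\le CT^{-1}\log T$.
\end{lemma}

\begin{proof}
By \eqref{char} and \eqref{corr}, $\tilde\sigma=\sigma+\chi_0$ satisfies
$P_0\tilde\sigma=\cO_4$. Since $\rho B_{00}=\kappa/c_p$ is constant, Kato's inequality
and the mass equation give $\ddt\int\rho|\tilde\sigma|\le C/T$. Hence
$\|\tilde\sigma\|_1\le C\log T$.

The operator $\partial_y=\rho^{-1}\partial_x$ commutes with $D_0$. So
$\Sigma=\partial_y^2\tilde\sigma$ satisfies $P_0\Sigma=\cO_6$, and by \eqref{Om}
\[
\ddt\int\rho\Sigma^2+\frac{2\kappa}{c_p}\|\Sigma_x\|^2\le C\omega^5\|\Sigma\|
\le\frac1T\int\rho\Sigma^2+CT\omega^{10}.
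\]
At fixed time, $y=\int_0^x\rho$ is a uniformly bi-Lipschitz coordinate. Plancherel's
theorem in $y$ gives $\|\Sigma\|^2\le Cr^{-2}\|\Sigma_x\|^2+Cr^5\|\tilde\sigma\|_1^2$
for every $r>0$. Take $r^2$ to be a large multiple of $1/T$. Since
$T\omega^{10}\le T^{-7/2}$, we get
\[
\ddt\int\rho\Sigma^2+\frac3T\int\rho\Sigma^2\le CT^{-7/2}\log^2T,
\]
and therefore $\|\Sigma\|\le CT^{-5/4}\log T$. The Gagliardo--Nirenberg inequalities
\[
\|\partial_y\tilde\sigma\|\le C\|\tilde\sigma\|_1^{2/5}\|\Sigma\|^{3/5},\qquad
\|\partial_y\tilde\sigma\|_\infty\le C\|\tilde\sigma\|_1^{1/5}\|\Sigma\|^{4/5}
\]
give the claim for $\tilde\sigma$. The difference $\partial_x\chi_0\in\cO_3$ is smaller,
by \eqref{Om}.
\end{proof}

\subsection{Closing the planar argument}\label{ss:close}

\begin{proof}[Proof of Proposition~\ref{prop:planar}]
We have $\partial_xs_i=w_i+O(\omega^3)$ and $W_x\ge0$. So Lemmas~\ref{lem:oleinik}
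and~\ref{lem:entropy} give $\partial_xg_i\le CT^{-1}\log T$ for each $i$. An integrable
function with $\varphi'\le\ell$ satisfies $\|\varphi\|_\infty^2\le2\ell\|\varphi\|_1$,
as one sees by placing a triangle between its graph and the axis. With
Lemma~\ref{lem:L1} we obtain
\begin{equation}\label{improved}
\|G\|^2\le\|G\|_1\|G\|_\infty\le CT^{\frac{3\eta}2-\frac12}(\log T)^{1/2}\le CT^{-\eta}\omega.
\end{equation}
For large $K$ this improves the first half of \eqref{H}.

For the second half, apply Lemma~\ref{lem:energy} with $n=1$, $\bar U=U$, $\mathsf b=0$,
$Y=\partial_x^8U$ and $\beta=\omega^{17/2}$. Each term of $F$ and of $\partial_xF_\rho$ is
a product of at least two derivatives of $U$, of total order $9$ or $10$. Put the factor
of highest order in $L^2$ and the others in $L^\infty$. By \eqref{H} and
Lemma~\ref{lem:basic}, $\|F\|+\|\partial_xF_\rho\|\le C_1\omega^2\beta$ with $C_1$
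independent of $K$. For the corresponding $\Lambda$, \eqref{improved} and
Lemma~\ref{lem:profile} give
\[
\|\Pi_{\Lambda\omega}Y\|\le(\Lambda\omega)^8\|G\|+\|\partial_x^8V\|
\le C\Lambda^8T^{-\eta/2}\beta\le\beta/\Lambda
\]
when $K$ is large. The initial condition holds by \eqref{data}. Thus
$\|Y\|_{H^1}\le\beta/2$.

Both inequalities in \eqref{H} are strict at $t=0$ and have been improved on $[0,t_*]$.
Also $|U-U_-|\le C(\delta+\omega)$. Continuity and the local theory complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
It remains to prove \eqref{main1}. We know that $\|U_b-V(W)\|_\infty\le C\omega$ and
$|W-W^R(x/T)|\le T^{-1/2}$. Also $|W^R(x/T)-W^R(x/t')|\le C_K/t'$ for $t'=t$ and for
$t'=1+t$. Finally $W^E(t,x)=W_0(\xi)$, where $x=\xi+(1+t)W_0(\xi)$, so that
\[
\Bigl|W^E(t,x)-W^R\Bigl(\frac x{1+t}\Bigr)\Bigr|
\le\min\Bigl\{\frac{|\xi|}{1+t},\ \frac{C\delta}{|e\xi|^3}\Bigr\}\le C(1+t)^{-3/4}.\qedhere
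\]
\end{proof}

\section{Three-dimensional estimates for the adjoint system}\label{sec:adjoint}

In this section $(\rho,ue_1,\theta)$ denotes $U_b$, and $D=\partial_t+u\partial_1$,
$q=c_p\theta$. Note that $c^2=(\gamma-1)q$. Repeated indices are summed from $1$ to $3$.

\subsection{The adjoint equations}

Write \eqref{NSF} as $\mathbf U_t+\partial_j\mathsf F_j(\mathbf U,\nabla\mathbf U)=0$, and
let $\mathsf F_j'[f]$ be the linearization of $\mathsf F_j$ at $\mathbf U_b$. We say that
$h=(h_\rho,h_m,h_E)$ solves the \emph{adjoint system} if at each time
\begin{equation}\label{weak}
\int_{\R^3}\bigl(h_t\cdot f+\partial_jh\cdot\mathsf F_j'[f]\bigr)\dd x=0
\qquad\text{for all }f\in H^1(\R^3).
\end{equation}

\begin{proposition}\label{prop:adjoint}
For every $t>0$ and $h(t)\in H^\infty(\R^3)$, the adjoint system has a solution
$h\in C^1([0,t];H^\infty)$. It satisfies
\[
\|\nabla h(t')\|\le C_K\,T(t)^{\frac12+2\eta}\,T(t')^{-\frac12}\,\|\nabla h(t)\|
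\qquad(0\le t'\le t).
\]
\end{proposition}

We first make the system explicit. For $\xi=(\xi_\rho,\xi_m,\xi_E)\in\R\times\R^3\times\R$ let
\[
\mathsf P\xi=\bigl(\xi_\rho+u\xi_{m,1}+\tfrac12u^2\xi_E,\ \xi_m+u\xi_Ee_1,\ \xi_E\bigr),
\qquad \mathsf N\xi=(\xi_{m,1},\ \xi_Ee_1,\ 0),
\]
so that $\partial_u\mathsf P=\mathsf N\mathsf P$. Define
\[
X_j=\mathsf P\partial_jh=(b_j,v_{\cdot j},z_j),\qquad X_0=\mathsf PDh=(b_0,v_0,z_0),\qquad
a=b+qz,\qquad d=\operatorname{tr}v.
\]
Here $b$ and $z=\nabla h_E$ are vectors and $v$ is a matrix. The array $X=(X_1,X_2,X_3)$
satisfies $|X|\approx|\nabla h|$.

The inviscid part of $\mathsf F_j$ is $u_j\mathbf U+p\,(0,e_j,u_j)$ at a state with
velocity $(u_1,u_2,u_3)$. Let $f$ correspond to increments $\rho',u',p'$, so that
$\theta'=p'/(R_g\rho)-\theta\rho'/\rho$, and let $\tau_b$ be the stress of $U_b$. After
one integration by parts in the viscous terms, the integrand of \eqref{weak} becomes
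\[
\rho'b_0+\rho u'\cdot(v_0+a)+p'\Bigl(\frac{z_0}{\gamma-1}+d\Bigr)
+u'\cdot\bigl(\Div\tau(v)-\tau_bz\bigr)+\kappa\theta'\Div z .
\]
The adjoint system is therefore
\begin{equation}\label{adjoint}
b_0=\frac{\kappa\theta}\rho\Div z,\qquad
v_0=-a-\frac{\Div\tau(v)-\tau_bz}\rho,\qquad
z_0=-(\gamma-1)d-\frac\kappa{c_v\rho}\Div z.
\end{equation}
Take as unknowns the components of $\mathsf Ph$, with $c_v\theta h_E$ added to the first.
Then \eqref{adjoint} consists of a transport equation and a backward strongly parabolic
system, coupled through terms of order at most one. The coefficients are smooth with
bounded derivatives on $[0,t]$. The usual energy method thus solves it uniquely,
backward in time, in every $H^m$.

Next we derive the equations for $X$. From the definitions,
\begin{align}
DX_j&=\partial_jX_0+(Du)\mathsf NX_j-\delta_{1j}u_x(\mathsf NX_0+X_1),\label{DX}\\
\partial_jX_l-\partial_lX_j&=u_x(\delta_{1j}\mathsf NX_l-\delta_{1l}\mathsf NX_j).\label{curlX}
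\end{align}
In particular
\begin{equation}\label{swap}
\begin{aligned}
\partial_jd&=\partial_iv_{ij}+u_x(\delta_{1j}z_1-z_j),\\
\partial_ja_i&=\partial_ia_j+u_x(\delta_{1j}v_{1i}-\delta_{1i}v_{1j})+q_x(\delta_{1j}z_i-\delta_{1i}z_j).
\end{aligned}
\end{equation}
Put $\dot u=-p_x/\rho$. By \eqref{deriv}, the background satisfies
\begin{equation}\label{backgr}
Du=\dot u+O(\omega^3),\qquad Dq=-c^2u_x+O(\omega^3),\qquad q_x=\theta\sigma_x-\dot u .
\end{equation}
By \eqref{w}, $u_x$ and $\dot u$ are linear combinations of $w_+$ and $w_-$. In this
section, $\cR$ denotes any quantity bounded by $C(\omega^2|\nabla(v,z)|+\omega^3|X|)$.
Insert \eqref{adjoint} into \eqref{DX}, and use \eqref{curlX} in the second-order terms.
With $Da=Db+qDz+(Dq)z$, we find
\begin{equation}\label{Xeq}
\left\{
\begin{aligned}
Db_j&=\frac{\kappa\theta}\rho\Delta z_j+\dot uv_{1j}+\delta_{1j}qu_xz_1+\cR,\\
Da_j&=-c^2\partial_jd-(\gamma-1)\frac{\kappa\theta}\rho\Delta z_j+\dot uv_{1j}-c^2u_xz_j+\cR,\\
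Dv_{ij}&=-\partial_ja_i-\frac{\mu\Delta v_{ij}+(\mu+\lambda_v)\partial_i\partial_jd}\rho
+\delta_{1i}\dot uz_j+\delta_{1j}u_x\bigl((\gamma-1)\delta_{1i}d-v_{i1}\bigr)+\cR.
\end{aligned}
\right.
\end{equation}
The trace of the last equation is
\begin{equation}\label{deq}
Dd=-\Div a-\frac\nu\rho\Delta d+\dot uz_1+u_x\bigl((\gamma-1)d-v_{11}\bigr)+\cR .
\end{equation}

\subsection{The weighted energy inequality}

For a constant $0<\vartheta\le1$, define
\[
\cJ=\Bigl(\frac{|a|^2}{c^2}+\frac{|b|^2}q+d^2\Bigr)
+\vartheta\Bigl(\frac{|a|^2}{c^2}+\frac{|b|^2}q+|v|^2\Bigr),\qquad
E_\vartheta=\int_{\R^3}\cW^{-1}\cJ\dd x .
\]
Clearly $c_0(|z|^2+\vartheta|X|^2)\le\cJ\le C|X|^2$. The first bracket does not see the
vorticity, and only the second interacts with $\sigma_x$. Write $z_\perp=(z_2,z_3)$.

\begin{lemma}\label{lem:dual}
For large $K$, and uniformly in $\vartheta$,
\begin{equation}\label{dual}
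-E_\vartheta'+c_0\|\nabla z\|^2\le\frac{1+2\eta\vartheta^{-2}}T\,E_\vartheta
+C\vartheta\int_{\R^3}|\sigma_x||z_\perp||v|\dd x .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: The local balance law.}
Compute $D\cJ$ from \eqref{Xeq} and \eqref{deq}. In the first bracket of $\cJ$, the
first-order terms add up to $-2\Div(ad)$. In the second they add up to
$-2a_j\partial_jd-2v_{ij}\partial_ja_i$. By \eqref{swap}, this is
$-2\partial_i(a_jv_{ij})$, plus multiples of $u_x$, plus
$2q_x\sum_{j=2,3}(v_{1j}-v_{j1})z_j$. Put $\mathcal F_i=2a_id+2\vartheta a_jv_{ij}$ and
use \eqref{backgr}. We obtain
\begin{equation}\label{balance}
\begin{aligned}
\cJ_t+\partial_1(u\cJ)+\Div\mathcal F
={}&w_+Q_+(X)+w_-Q_-(X)-\mathcal V+O(|X||\cR|)\\
&+2\vartheta\theta\sigma_x\sum_{j=2,3}(v_{1j}-v_{j1})z_j .
\end{aligned}
\end{equation}
Here $Q_\pm$ are quadratic forms with uniformly bounded coefficients, which collect all
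multiples of $u_x$ and $\dot u$, and
\[
\mathcal V=\frac2\rho\Bigl[(1+\vartheta)\kappa\theta\,z\cdot\Delta z+\nu d\Delta d
+\vartheta\mu\,v_{ij}\Delta v_{ij}+\vartheta(\mu+\lambda_v)v_{ij}\partial_i\partial_jd\Bigr].
\]

\emph{Step 2: The acoustic lines.}
We need $Q_\pm$ only on the lines
\[
\ell_\pm=\bigl\{X:\ b=0,\ \ v=d\,e_1\otimes e_1,\ \ a=qz=\pm c\,d\,e_1,\ \ d\in\R\bigr\}.
\]
On $\ell_\pm$ we have $\cJ=2(1+\vartheta)d^2$, and the zeroth-order terms in
\eqref{swap} vanish. The zeroth-order terms in $Da_1$ and in $Dd=Dv_{11}$ reduce to
\[
\dot ud-(\gamma-1)u_xa_1\qquad\text{and}\qquad(\gamma-1)\dot ua_1/c^2+(\gamma-2)u_xd .
\]
We must add the term $u_x\cJ$ and the contribution of
$D(c^{-2})=(\gamma-1)u_xc^{-2}+O(\omega^3)$. On $\ell_\pm$ this gives
\[
w_+Q_++w_-Q_-=(1+\vartheta)d^2\Bigl((\gamma-1)u_x\pm\frac{2\gamma}c\dot u\Bigr)
=\Bigl(-w_\pm+\frac{3\gamma-1}{\gamma+1}w_\mp\Bigr)\cJ .
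\]
Hence $Q_\pm=-\cJ$ on $\ell_\pm$. With $\pi_\pm=\dist(X,\ell_\pm)$, it follows that
$|Q_\pm+\cJ|\le C|X|\pi_\pm$ for all $X$. The two lines are distinct, so
$|X|\le C(\pi_++\pi_-)$, and therefore
$\min\{w_+,w_-\}\cJ\le C|X|\sum_\pm|w_\pm|\pi_\pm$. Now Lemma~\ref{lem:oleinik}, applied
to $\max\{w_+,w_-\}$, gives
\begin{equation}\label{Qbound}
w_+Q_++w_-Q_-\ge-\frac{1+\eta}T\cJ-C|X|\sum_\pm|w_\pm|\pi_\pm .
\end{equation}

\emph{Step 3: The weight.}
Multiply \eqref{balance} by $\cW^{-1}$ and integrate. By \eqref{ghost} with $\lambda=u$,
the derivatives of the weight add to $E_\vartheta'$ the integral of $\cW^{-1}$ times
\[
-\cJ D\log\cW-\mathcal F_1\partial_1\log\cW
=KT\sum_\pm w_\pm^2\,(c\cJ\mp\mathcal F_1)+O\Bigl(\frac{\cJ}{KT}\Bigr).
\]
Completing squares,
\[
\cJ\mp\frac{\mathcal F_1}c=\Bigl(\frac{a_1}c\mp d\Bigr)^2+\frac{a_2^2+a_3^2}{c^2}
+(1+\vartheta)\frac{|b|^2}q+\vartheta\sum_j\Bigl(\frac{a_j}c\mp v_{1j}\Bigr)^2
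+\vartheta\sum_{i\ge2}\sum_jv_{ij}^2\ \ge\ c_0\vartheta\pi_\pm^2 .
\]
This controls the last term of \eqref{Qbound}, since
\[
C|X||w_\pm|\pi_\pm\le c_0\vartheta KTw_\pm^2\pi_\pm^2+\frac{C|X|^2}{\vartheta KT}.
\]

\emph{Step 4: The viscous terms.}
Integrate $\mathcal V$ by parts once. In its last term use the first identity of
\eqref{swap} and $\mu+\lambda_v>0$. This yields
\begin{align*}
\int\cW^{-1}\bigl(-\mathcal V-C|X||\cR|\bigr)
&\ge2c_0\bigl(\|\nabla z\|^2+\vartheta\|\nabla v\|^2\bigr)
-C\int\bigl(\omega^2+|\cW_x|\bigr)|X||\nabla(v,z)|-C\omega^3\|X\|^2\\
&\ge c_0\|\nabla z\|^2-\frac C{\vartheta KT}\|X\|^2,
\end{align*}
by Lemma~\ref{lem:weight} and \eqref{powers}. Finally
$\|X\|^2\le CE_\vartheta/\vartheta$. So the errors in Steps 3 and 4 total at most
$CE_\vartheta/(\vartheta^2KT)$, and \eqref{dual} follows once $C/K\le\eta$.
\end{proof}

From here on $K$ is fixed, subject only to Lemma~\ref{lem:energy} being applicable in
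Section~\ref{sec:global}, where the constant $C_1$ is again independent of $K$.

\subsection{The three time ranges}

\begin{proof}[Proof of Proposition~\ref{prop:adjoint}]
The coefficients of \eqref{adjoint} do not depend on $(x_2,x_3)$. Decompose $h$ by sharp
Fourier cutoffs in these variables. The pieces solve \eqref{adjoint} and are orthogonal
in $\dot H^1$. We may therefore assume that the transverse frequency of $h$ lies in an
annulus $k\le|\zeta|<2k$, provided our bound is uniform in $k>0$. Set
\[
L=\log(3+1/k),\qquad T_1=k^{-2}L^{-4},\qquad T_2=k^{-2}L^2,
\]
and let $\mathcal I=\int|\sigma_x||z_\perp||v|\dd x$. We estimate $\mathcal I$ by
Lemma~\ref{lem:entropy} in three ranges, some of which may be empty.

\emph{Early times, $T\le T_1$.} Take $\vartheta=1$. Since
$\partial_1z_\perp=(\partial_2z_1,\partial_3z_1)$,
\[
\sup_{x_1}\|z_\perp\|_{L^2(\R^2)}^2\le2\|z_\perp\|\|\partial_1z_\perp\|\le4k\|z\|^2 .
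\]
Hence $\mathcal I\le Ck^{1/2}T^{-3/4}(\log T)E_1$. The integral of this coefficient over
the range is at most $Ck^{1/2}T_1^{1/4}\log T_1=CL^{-1}\log T_1\le C$.

\emph{Late times, $T\ge T_2$.} Take $\vartheta=1$. Since $\|z\|\le k^{-1}\|\nabla z\|$,
\[
C\mathcal I\le c_0\|\nabla z\|^2+\frac{C\log^2T}{k^2T^2}E_1 .
\]
If $T_2\ge T(0)$, the integral of the last coefficient over the range is at most
$CL^{-2}\log^2T_2\le C$. Otherwise $k^{-2}\le T(0)$, and the integral is at most $C_K$.

In these two ranges \eqref{dual} shows that, backward in time, $E_1$ grows at most by the
factor $C_K(T(t)/T(t'))^{1+2\eta}$.

\emph{The window $T_1\le T\le T_2$.} Here $\log T\le4L$. Take $\vartheta=L^{-2/5}$. Since
$\|z\|\|v\|\le C\vartheta^{-1/2}E_\vartheta$, \eqref{dual} gives
\[
-E_\vartheta'\le\frac CT\bigl(\vartheta^{-2}+\vartheta^{1/2}L\bigr)E_\vartheta
\le\frac{CL^{4/5}}T\,E_\vartheta .
\]
We have $\log(T_2/T_1)=6\log L$ and $\vartheta E_1\le E_\vartheta\le E_1$. So across the
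window $E_1$ grows at most by the factor
\[
L^{2/5}\exp\bigl(CL^{4/5}\log L\bigr)\le C\exp(\eta L).
\]
The window is met only if $T(t)\ge T_1$. In that case $\exp L=3+1/k\le CT(t)$, and the
factor is at most $CT(t)^\eta$.

Altogether $E_1(t')\le C_KT(t)^{1+3\eta}T(t')^{-1}E_1(t)$, and $E_1\approx\|\nabla h\|^2$.
\end{proof}

\section{Nonlinear stability and decay}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
If $\varepsilon=0$, then $U=U_b$ by uniqueness. Let $\varepsilon>0$, let $U$ be the local
solution, and put $f=\mathbf U-\mathbf U_b$. We choose a large constant $M$ in terms of
$K$, and then $\varepsilon_*\le M^{-2}$. Set
\[
\beta=M\varepsilon T^{\frac12+2\eta}\omega^3=M\varepsilon T^{-1+11\eta},
\]
and assume that on $[0,t_*]$
\begin{equation}\label{H3}
\|Z\|\le\omega^{-2}\beta,\qquad\|\nabla^2Z\|_{H^1}\le\beta .
\end{equation}
Both inequalities are strict at $t=0$ if $M$ is large. By interpolation and Sobolev
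embedding,
\begin{equation}\label{Zsmall}
\|\nabla Z\|\le\omega^{-1}\beta,\qquad
\|Z\|_{W^{1,\infty}}+\|\nabla Z\|_3+\|\nabla^2Z\|_3\le C\omega^{-1/2}\beta\le CM^{-1}\omega .
\end{equation}
Moreover $|f|\approx|Z|$ and $|\nabla f|\le C(|\nabla Z|+\omega^2|Z|)$, so that
$\|\nabla f\|\le C\omega^{-1}\beta$.

\smallskip
\emph{Step 1: The $\dot H^{-1}$ and $L^2$ bounds.}
The flux $\mathsf F_j$ is affine in $\nabla\mathbf U$. Taylor's formula therefore gives
$f_t+\partial_j\mathsf F_j'[f]=\partial_jN_j$ with $|N|\le C|f|(|f|+|\nabla f|)$. Thus
\[
\|N\|\le C\omega^{-5/2}\beta^2\le CM^2\varepsilon^2T^{-\frac34+15\eta}
\le C\varepsilon T^{-\frac34+15\eta}.
\]
Fix $t\le t_*$, and let $h$ solve the adjoint system with $h(t)\in C_c^\infty$. By
\eqref{weak},
\[
\int f(t)\cdot h(t)\dd x=\int f_0\cdot h(0)\dd x-\int_0^t\!\!\int N_j\cdot\partial_jh\dd x\dd t' .
\]
Apply Proposition~\ref{prop:adjoint} and take the supremum over $\|\nabla h(t)\|\le1$.
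Since $\frac54-15\eta>1$,
\[
\|f(t)\|_{\dot H^{-1}}\le C_K\varepsilon T^{\frac12+2\eta}
\Bigl(1+\int_0^tT(t')^{-\frac54+15\eta}\dd t'\Bigr)\le C_KM^{-1}\omega^{-3}\beta .
\]
Consequently
\begin{equation}\label{L2}
\|Z\|^2\le C\|f\|_{\dot H^{-1}}\|\nabla f\|\le C_KM^{-1}\omega^{-4}\beta^2 .
\end{equation}
For large $M$ this improves the first half of \eqref{H3}.

\smallskip
\emph{Step 2: The derivative bound.}
Subtract the primitive equations for $U_b$ from those for $U$, and differentiate twice.
The family $Y=\nabla^2Z$ solves \eqref{linear} with $n=3$, $\bar U=U_b$ and
$\mathsf b=Z_u$. Each term of $F$ and of $\nabla F_\rho$ is a smooth function of
$(U_b,Z)$ times a product of at least two factors. The factors have the form
$\partial_1^iU_b$ with $i\ge1$ or $\nabla^jZ$ with $j\ge0$. At least one is of the second
kind, and the total number of derivatives is $3$ or $4$. The factor $\nabla^4Z_\rho$
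does not occur, because $Z_u\cdot\nabla Y_\rho$ is kept on the left. Let $j$ be the
highest order among the factors of the second kind.

Suppose first that the product contains a derivative of $U_b$. Then $j\le3$, and the other
factors of the second kind have order at most one. By \eqref{deriv} and \eqref{Zsmall},
all factors other than $\nabla^jZ$ together are $O(\omega^{4-j})$ if $j\le2$, and
$O(\omega^2)$ if $j=3$. By \eqref{H3} and \eqref{Zsmall}, the $L^2$ norm of the term is
at most $C\omega^2\beta$.

Suppose next that all factors are of the second kind. If $j\ge3$, put $\nabla^jZ$ in
$L^2$ and the other factors in $L^\infty$. If $j=2$, put $\nabla^2Z$ in $L^6$, another
factor of positive order in $L^3$, and the rest in $L^\infty$. In both cases
\eqref{Zsmall} gives the bound $CM^{-1}\omega\cD^{1/2}$. If $j=1$, there are at least
three factors $\nabla Z$, and $\|\nabla Z\|_6^3\le C\beta^3\le C\omega^2\beta$.

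For large $M$ we thus have
$\|F\|+\|\nabla F_\rho\|\le C_1\omega^2\beta+K^{-1}\omega\cD^{1/2}$ and
$\|\mathsf b\|_{W^{1,\infty}}\le\omega$, with $C_1$ independent of $K$ and $M$. Let
$\Lambda$ be given by Lemma~\ref{lem:energy}. By \eqref{L2}, again for large $M$,
\[
\|\Pi_{\Lambda\omega}Y\|\le\Lambda^2\omega^2\|Z\|\le C_K\Lambda^2M^{-1/2}\beta\le\beta/\Lambda,
\qquad\|Y(0)\|_{H^1}\le C\varepsilon\le\beta(0)/\Lambda .
\]
Lemma~\ref{lem:energy} gives $\|\nabla^2Z\|_{H^1}\le\beta/2$. This improves the second
half of \eqref{H3}.

\smallskip
\emph{Step 3: Conclusion.}
By \eqref{Zsmall}, $U$ stays in a compact set of positive states. Continuity and the
local theory show that $U$ is global, has the stated regularity, and satisfies \eqref{H3}
for all $t\ge0$. Then \eqref{Zsmall} gives
\[
\|Z\|_\infty\le C\omega^{-1/2}\beta\le CM\varepsilon T^{-\frac34+10\eta},\qquad
\|\nabla Z\|_{H^2}\le C\omega^{-1}\beta=CM\varepsilon T^{-\frac12+8\eta}.
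\]
Since $T\ge1+t$, this is \eqref{main2}. The constants $K$ and $M$ depend only on the
physical constants, $U_-$ and $\eta$, so the same is true of $\varepsilon_*$ and $C$.
\end{proof}

\end{document}
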